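\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{mainrep}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\D}[1]{\mathsf{D}_{#1}(\sigma)}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sK}{\mathcal{K}}
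\newcommand{\pss}{\sigma^\sharp}
\newcommand{\lie}[1]{\mathscr{L}_{#1}}

\newcommand{\mainthm}{Suppose that $\sigma$ is a Poisson structure on a
connected Fano manifold $\X$ of dimension $2n>0$. Then $\D{2n-2}$ is either
the whole of $\X$ or a non-empty hypersurface. For $n\ge2$, the locus
$\D{2n-4}$ is non-empty, and one of its components has dimension $\ge 2n-3$.}

\begin{document}

\title{Modular vector fields and degeneracy loci}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gualtieri and Pym that, on a Fano
Poisson manifold of dimension $2n\ge4$, the rank $\le 2n-4$ locus has a
component of dimension $\ge 2n-3$. This theorem includes Bondal's conjecture
for fourfolds. In place of their analysis of the singularities of the
degeneracy divisor, we use an identity from linear algebra. It shows that when
the modular vector field is transverse to symplectic leaves of codimension one
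in a subvariety, the first Chern class is annihilated there by a holomorphic
one-form. Such a subvariety cannot contain a general complete intersection
surface of its closure, and the bound follows.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $\sigma$ be a holomorphic Poisson structure on a complex manifold $\X$,
that is, a bivector field whose bracket $\{f,g\}=\sigma(df,dg)$ obeys the
Jacobi identity. Its rank varies from point to point, and filters $\X$ by the
\defn{degeneracy loci}
\[
\D{2k}=\{x\in\X \mid \operatorname{rank}\sigma_x\le 2k\}
      =\{x\in\X\mid \sigma_x^{k+1}=0\}.
\]
For an arbitrary bivector field, the expected codimension of this locus is
$\binom{\dim\X-2k}{2}$. Bondal predicted far larger loci when $\sigma$ is
Poisson and $\X$ is \defn{Fano}, meaning compact with $\omega_\X^{-1}$ ample:

\begin{conjecture}[\cite{Bondal}]\label{con:bondal}
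On a connected Fano Poisson manifold $(\X,\sigma)$, each locus $\D{2k}$ with
$0\le 2k<\dim\X$ has a component of dimension $\ge 2k+1$.
\end{conjecture}

Polishchuk~\cite{Polishchuk} and Beauville~\cite{Beauville} used Bott's
vanishing theorem~\cite{Bott} to obtain this bound for the locus where the
rank first drops below its generic value. In even dimensions, Gualtieri and
Pym~\cite{GP} went one step further, and thereby settled the conjecture for
fourfolds. The purpose of this paper is to give a simpler proof of their
result:

\begin{mainrep}
\mainthm
\end{mainrep}

The proof in \cite{GP} quotes Polishchuk's theorem when $\sigma^n=0$, and
otherwise passes through the singular locus of the divisor $\D{2n-2}$. Kodaira
vanishing and the Lefschetz hyperplane theorem show that this locus is
non-empty. A formula for the residues of the canonical Poisson module
identifies it with a degeneracy scheme of a skew form on the Atiyah algebroid,
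whose codimension is bounded by the theory of Pfaffian ideals. Finally, Bott's
theorem is applied, in Borel--Moore homology, to a descending chain of
subvarieties.

We do not need to know that the divisor is singular. Put $k=n-1$, and choose a
minimal closed subvariety $\V$ of $\D{2k}\setminus\D{2k-2}$ among those
preserved by all local Poisson vector fields. Minimality forces $\V$ to be
smooth, and forces the modular vector field to be tangent to the symplectic
leaves either everywhere or nowhere on $\V$. Accordingly, the first Chern
class $c$ of $\X$ satisfies one of the relations
\[
c^{\,\dim\V-2k+1}=0 \qquad\text{or}\qquad \alpha\cdot c=0
\]
on $\V$, where $\alpha$ is a nonvanishing holomorphic one-form. If the
boundary of $\V$ had dimension $<2k-1$, either relation would contradict
Stokes' theorem on a compact linear section of $\V$. This is the entire
argument, and it covers the case $\sigma^n=0$ as well.

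Several of the ingredients come from earlier work. The first relation is
Bott's; its use on subvarieties preserved by Poisson vector fields, and the
descent to a smooth one, are ideas of \cite{GP}. The form $\alpha$ and the
two-forms that accompany it below are familiar from real Poisson manifolds of
corank one~\cite{GMP}; see also \cite{GL}. Closest to our approach is the
proof of Conjecture~\ref{con:bondal} in dimension five by Druel, Pereira, Pym
and Touzet~\cite[\S4.4]{DPPT}. They distinguish the same two behaviours of the
modular vector field on a subvariety of dimension $2k+1$, and construct the
same form $\alpha$, so their method could also be used to reprove
Theorem~\ref{thm:main}. It proceeds by showing that
$\sqrt{-1}\,\alpha\wedge\overline\alpha$ defines a closed positive current,
extending this current and an associated cohomology class across the boundary
by removable singularity theorems, and contradicting the vanishing of
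$h^{0,2k}(\X)$. The case of a subvariety of dimension $2k$ is treated there
too, and by Aza~\cite{Aza}.

Our contribution is the relation $\alpha\cdot c=0$, which to our knowledge has
not been applied to this problem. It takes a few lines to verify, and it makes
both the study of the singular scheme and the theory of currents unnecessary.
Beyond the foundations of complex algebraic geometry, we use only Bertini's
theorem, Darboux's theorem, and the closedness of holomorphic forms on a
compact K\"ahler manifold. No result of the papers discussed above is assumed.

Section~\ref{sec:review} recalls the modular vector field, and
Section~\ref{sec:sub} constructs the subvariety $\V$. The two relations are
proved in Section~\ref{sec:chern}, and are turned into dimension bounds in
Section~\ref{sec:fano}.

\medskip\noindent
\emph{Notation}: From now on, $\X$ is a connected complex projective manifold
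with a holomorphic (hence algebraic) Poisson structure $\sigma$. Subvarieties
are reduced and locally closed in the Zariski topology. Sheaves and their
cohomology are taken in the analytic topology, and the product on
$\bigoplus_{p,q}\HH^q(\V,\Omega^p_\V)$ is the one induced by the wedge product
of forms.

\section{Review of modular vector fields}
\label{sec:review}

Define $\pss:\Omega^1_\X\to\sT_\X$ by $\pss(\xi)=\sigma(\xi,\cdot)$. A locally
defined holomorphic vector field is \defn{Poisson} if it is a derivation of
the bracket, or equivalently if its flow preserves $\sigma$. By the Jacobi
identity, the \defn{Hamiltonian} vector fields $H_f=\pss(df)$ are Poisson, and
$[H_f,H_g]=H_{\{f,g\}}$.

\begin{definition}[\cite{BZ,Weinstein}]
Let $\mu$ be a local trivialization of $\omega_\X$. Its \defn{modular vector
field} $Z_\mu$ is given by
\[
\lie{H_f}\mu=Z_\mu(f)\,\mu,\qquad f\in\sO_\X .
\]
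\end{definition}

\begin{lemma}\label{lem:modular}
The operator $Z_\mu$ is a Poisson vector field, and it is algebraic if $\mu$
is. For a nonvanishing function $g$, we have
\begin{equation}\label{eqn:change}
Z_{g\mu}=Z_\mu-\pss(d\log g).
\end{equation}
\end{lemma}

\begin{proof}
Equation~\eqref{eqn:change} follows from the Leibniz rule and
$H_f(g)=-H_g(f)$. If $\mu$ is the volume form of a coordinate system $(x_a)$,
analytic or \'etale, and $\sigma^{ab}=\{x_a,x_b\}$, then skew-symmetry gives
\begin{equation}\label{eqn:coords}
Z_\mu(f)=\sum_{a,b}\partial_b\bigl(\sigma^{ab}\,\partial_af\bigr)
        =\sum_{a,b}\bigl(\partial_b\sigma^{ab}\bigr)\,\partial_af .
\end{equation}
Together, these formulae show that $Z_\mu$ is always a vector field, and is
algebraic when $\mu$ is. Applying $\lie{H_{\{f,g\}}}=[\lie{H_f},\lie{H_g}]$ to
$\mu$, we find $Z_\mu\{f,g\}=\{f,Z_\mu g\}-\{g,Z_\mu f\}$, so $Z_\mu$ is
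Poisson.
\end{proof}

By \eqref{eqn:change}, the set
\[
\M=\{x\in\X\mid Z_\mu(x)\text{ lies in the image of }\pss_x\},
\]
where the modular vector field is tangent to the symplectic leaves, does not
depend on the choice of $\mu$.

\begin{lemma}\label{lem:regular}
An open subset of $\X$ on which $\sigma$ has constant rank is contained in
$\M$.
\end{lemma}

\begin{proof}
Darboux's theorem says that a holomorphic Poisson structure of constant rank
has constant coefficients in suitable local coordinates~\cite[\S1.3]{LPV}. In
these coordinates, \eqref{eqn:coords} gives $Z_\mu=0$.
\end{proof}

\section{Invariant subvarieties}
\label{sec:sub}

The following is a set-theoretic version of the strong Poisson subschemes
of~\cite{GP}.

\begin{definition}
A subset of $\X$ is \defn{invariant} if it contains every trajectory of a
local Poisson vector field that it meets.
\end{definition}

Evidently, intersections, differences and connected components of invariant
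sets are invariant.

\begin{lemma}\label{lem:invariant}
The sets $\D{2k}$ and $\M$ are invariant, and so is the singular locus of any
invariant subvariety.
\end{lemma}

\begin{proof}
Let $\phi$ be the time-$t$ flow of a Poisson vector field. It is a local
biholomorphism preserving $\sigma$, so it preserves the rank and satisfies
$\phi_*Z_\mu=Z_{\phi_*\mu}$. This proves the first claim. If $\V$ is an
invariant subvariety, then $\phi$ identifies the germs of $\V$ at $x$ and at
$\phi(x)$, which proves the second.
\end{proof}

\begin{lemma}\label{lem:minimal}
Let $\Y\subset\D{2k}$ be a closed invariant subvariety that is not contained
in $\D{2k-2}$. Then $\Y\setminus\D{2k-2}$ has a non-empty closed invariant
subvariety $\V$ which is smooth and connected, and which satisfies either
$\V\subset\M$ or $\V\cap\M=\varnothing$.
\end{lemma}

\begin{proof}
The variety $\Y\setminus\D{2k-2}$ is non-empty, invariant and Noetherian, so
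it has a minimal non-empty closed invariant subvariety $\V$. The singular
locus of $\V$ is a strictly smaller closed invariant subvariety, and hence is
empty. Likewise, $\V$ is connected. At each $x\in\V$, the tensor $\sigma^k_x$
spans the top exterior power of the image of $\pss_x$, so $\V\cap\M$ is cut
out in $\V$ by the equations $Z_\mu\wedge\sigma^k=0$ with $\mu$ algebraic.
Being closed and invariant, it is either $\V$ or empty.
\end{proof}

\section{Relations for the first Chern class}
\label{sec:chern}

Cover $\X$ by open sets carrying trivializations $\mu_i$ of $\omega_\X$, and
write
\[
\mu_j=g_{ij}\mu_i,\qquad \gamma_{ij}=d\log g_{ij},\qquad Z_i=Z_{\mu_i}.
\]
The \v{C}ech cocycle $(\gamma_{ij})$ defines a class
$c\in\HH^1(\X,\Omega^1_\X)$, which is the first Chern class of $\X$ up to a
nonzero constant factor. We keep the symbols $\gamma_{ij}$ and $c$ for the
pullbacks to a submanifold. Equation~\eqref{eqn:change} now reads
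\begin{equation}\label{eqn:cocycle}
\pss(\gamma_{ij})=Z_i-Z_j .
\end{equation}

\begin{proposition}\label{prop:relations}
Let $\V\subset\D{2k}\setminus\D{2k-2}$ be a non-empty, smooth, connected,
invariant subvariety of dimension $d$. Then $d\ge2k$, and the following hold:
\begin{enumerate}
\item If $\V\subset\M$, then $c^{\,d-2k+1}=0$ on $\V$.
\item If $\V\cap\M=\varnothing$ and $d\le 2k+1$, then $d=2k+1$, and $\V$
carries a nonvanishing holomorphic one-form $\alpha$ such that
\[
\alpha\cdot c=0\in\HH^1(\V,\Omega^2_\V).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By invariance, the Hamiltonian vector fields and the $Z_i$ are tangent to
$\V$. The former span a subbundle $\sF\subset\sT_\V$ of rank $2k$. By
skew-symmetry, $\pss$ then kills the conormal bundle of $\V$, and we obtain an
exact sequence of vector bundles
\[
0\longrightarrow\sK\longrightarrow\Omega^1_\V
\xrightarrow{\ \pss\ }\sF\longrightarrow0,
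\]
in which $\sK$ is the annihilator of $\sF$ and has rank $d-2k$.

In the first case, the $Z_i$ are sections of $\sF$, so \eqref{eqn:cocycle}
says that $c$ maps to zero in $\HH^1(\V,\sF)$. Hence $c$ comes from
$\HH^1(\V,\sK)$, and $c^r$ comes from $\HH^r(\V,\Lambda^r\sK)$. For
$r=d-2k+1$, the bundle $\Lambda^r\sK$ is zero.

In the second case, $Z_i$ is nowhere in $\sF$. Therefore $d=2k+1$, and
\[
\sT_\V=\sF\oplus\sO_\V Z_i
\]
on the domain of $Z_i$. Define $\alpha$ by $\alpha|_\sF=0$ and
$\alpha(Z_i)=1$. By \eqref{eqn:cocycle}, it is independent of $i$. Let $\beta$
be the symplectic form on $\sF$, given by
\[
\beta(\pss\xi,v)=\xi(v),\qquad \xi\in\Omega^1_\V,\ v\in\sF,
\]
and let $\beta_i$ be its unique extension to a local two-form on $\V$ with
$\beta_i(Z_i,\cdot)=0$. We claim that
\begin{equation}\label{eqn:key}
\alpha\wedge\gamma_{ij}=\beta_j-\beta_i .
\end{equation}
Both sides vanish on pairs of vectors in $\sF$, so it is enough to compare
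them on pairs $(Z_i,v)$ with $v\in\sF$. Using \eqref{eqn:cocycle}, we get
\[
(\beta_j-\beta_i)(Z_i,v)=\beta_j(Z_i-Z_j,v)=\beta(\pss\gamma_{ij},v)
=\gamma_{ij}(v)=(\alpha\wedge\gamma_{ij})(Z_i,v).
\]
This proves \eqref{eqn:key}, which exhibits the cocycle representing
$\alpha\cdot c$ as a coboundary.
\end{proof}

\begin{example}
To see \eqref{eqn:key} in a local model, take
$\sigma=x\partial_x\wedge\partial_y+\partial_p\wedge\partial_q$ and
$\V=\{x=0\}$. Let $\mu_1$ be the coordinate volume form, and let
$\mu_2=e^p\mu_1$. Then $Z_1=-\partial_y$ and $Z_2=-\partial_y-\partial_q$, so
\[
\alpha=-dy,\qquad \beta_1=dq\wedge dp,\qquad \beta_2=(dq-dy)\wedge dp,
\]
and indeed $\beta_2-\beta_1=\alpha\wedge dp$.\qed
\end{example}

\section{Degeneracy loci of Fano manifolds}
\label{sec:fano}

The Fano condition enters through the next lemma, which does not involve the
Poisson structure. It is the elementary case of the Hodge--Riemann relations,
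applied to a linear section.

\begin{lemma}\label{lem:boundary}
Suppose that $\X$ is Fano, and that $\V\subset\X$ is a smooth connected
subvariety of dimension $d$. Let $\eta$ be a nonzero holomorphic $p$-form on
$\V$ such that
\[
\eta\cdot c^r=0\in\HH^r(\V,\Omega^{p+r}_\V),
\]
where $r\ge1$ and $p+r\le d$. Then the boundary $\overline\V\setminus\V$ is
non-empty, of dimension $\ge d-p-r$.
\end{lemma}

\begin{proof}
Suppose not. Put $m=p+r$, embed $\X$ in a projective space, and let $\Pi$ be a
general linear subspace of codimension $d-m$. Then $\Pi$ misses
$\overline\V\setminus\V$, and is transverse to $\V$ by Bertini's theorem.
Hence $\W=\V\cap\Pi$ is a compact complex manifold of dimension $m$.

We may arrange that the pullback of $\eta$ to $\W$ is nonzero. Indeed, since
$p\le m\le d$, there is an $m$-plane in some tangent space $\T_x\V$ on which
$\eta$ is nonzero. Choose a linear subspace $\Pi_0$ of codimension $d-m$
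through $x$ whose tangent space meets $\T_x\V$ in exactly this plane. It is
transverse to $\V$ at $x$, so $\eta$ pulls back nontrivially to $\V\cap\Pi$
for all $\Pi$ near $\Pi_0$, and these include general subspaces.

Since $\omega_\X^{-1}$ is ample, a nonzero multiple of $c$ is the Dolbeault
class of a K\"ahler form $\kappa$. On $\W$ we therefore have
$\eta\wedge\kappa^r=\overline\partial\psi$ for a smooth form $\psi$ of type
$(m,r-1)$, and $\overline\partial\psi=d\psi$ because $\dim\W=m$. Holomorphic
forms on a compact K\"ahler manifold are closed, so Stokes' theorem gives
\[
\int_\W\eta\wedge\kappa^r\wedge\overline\eta
=\int_\W d(\psi\wedge\overline\eta)=0 .
\]
But the integrand on the left is a nonzero constant times
$|\eta|^2\kappa^m$, where the norm is computed on $\W$. This is a
contradiction.
\end{proof}

\begin{proposition}\label{prop:step}
Suppose that $\X$ is Fano and $k\ge1$. Let $\Y\subset\D{2k}$ be a closed
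invariant subvariety that is not contained in $\D{2k-2}$. If $\dim\Y\le2k+1$,
or if $\Y=\X$, then $\Y\cap\D{2k-2}$ is non-empty, of dimension $\ge2k-1$.
\end{proposition}

\begin{proof}
Take $\V$ as in Lemma~\ref{lem:minimal}, and let $d=\dim\V$. As $\V$ is closed
in $\Y\setminus\D{2k-2}$, its boundary lies in $\Y\cap\D{2k-2}$.

If $\V\subset\M$, the first part of Proposition~\ref{prop:relations} allows us
to apply Lemma~\ref{lem:boundary} with $\eta=1$ and $(p,r)=(0,d-2k+1)$.

If $\V\cap\M=\varnothing$, then $\Y\ne\X$ by Lemma~\ref{lem:regular}, so
$d\le2k+1$. The second part of the proposition gives $d=2k+1$, and allows us
to apply Lemma~\ref{lem:boundary} with $\eta=\alpha$ and $(p,r)=(1,1)$.

In both cases $d-p-r=2k-1$, as required.
\end{proof}

The theorem of Gualtieri and Pym is now immediate:

\begin{theorem}\label{thm:main}
\mainthm
\end{theorem}

\begin{proof}
The invariant subvariety $\Y=\D{2n-2}$ is the zero set of the section
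$\sigma^n$ of $\omega_\X^{-1}$. This line bundle is ample, hence nontrivial,
so either $\Y=\X$ or $\Y$ is a non-empty hypersurface. Now let $n\ge2$. If
$\Y\subset\D{2n-4}$, then $\dim\D{2n-4}\ge2n-1$. Otherwise, apply
Proposition~\ref{prop:step} with $k=n-1$, noting that a hypersurface has
dimension $2k+1$.
\end{proof}

Taking $n=2$, we recover Conjecture~\ref{con:bondal} for Fano fourfolds. The
condition $n\ge2$ is implicit in \cite{GP}, since there is no locus of
negative rank.

\begin{remark}
The case $\Y=\X$ of Proposition~\ref{prop:step} is the theorem of Polishchuk
and Beauville. The case $\dim\Y=2k+1$ can replace the argument with currents
in the proof of \cite[Theorem~4.3]{DPPT}, where $\Y$ is a codimension-two
component of the singular set of a foliation. That proof also requires an
algebraic integrability theorem, on which our argument has no bearing.\qed
\end{remark}

\begin{remark}
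The bound in Theorem~\ref{thm:main} is attained by the Feigin--Odesskii
structures on $\mathbb{P}^{2n}$ associated with elliptic normal curves, for
which $\D{2k}$ is a secant variety of dimension $2k+1$ whenever
$0\le k<n$~\cite[\S8]{GP}. Our method does not give the whole of
Conjecture~\ref{con:bondal}: when $\dim\V>2k+1$, the forms $\alpha$ and
$\beta_i$ are defined only on the proper subbundle $\sF\oplus\sO_\V Z_i$ of
$\sT_\V$, and Lemma~\ref{lem:boundary} no longer applies.\qed
\end{remark}

\end{document}
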